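\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,latexsym}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}

\newcommand{\proofend}{$\Box$\bigskip}
\newcommand{\R}{{\mathbf R}}
\newcommand{\BB}{\widetilde{\mathcal B}}
\def\proof{\paragraph{Proof.}}

\begin{document}

\title{Chains of circles, contact forms, and a short proof of bracket
generation in the equitangent problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction} \label{intro}

A polygon circumscribed about an oval is called {\it equitangent} if each
vertex is equidistant from the two adjacent points of contact. Two
consecutive points of contact then lie on a circle that touches the oval at
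both, and these circles form a closed chain, each touching the next. For
example, all polygons circumscribed about a circle are equitangent. Which
other ovals allow an equitangent $n$-gon to travel all the way around them?

J. Jer\'onimo-Castro and S. Tabachnikov \cite{JT} translated this question
into sub-Riemannian geometry. Their model was the work of Yu. Baryshnikov and
V. Zharnitsky \cite{BZ} and of J. Landsberg \cite{La}, in which families of
periodic billiard orbits become curves tangent to the {\it Birkhoff
distribution} on a space of polygons. In the equitangent problem, the
corresponding object is a distribution $\BB$ of rank $n$ on the
$2n$-dimensional space ${\cal C}_n$ of oriented chains of circles. The main
theorem of \cite{JT}, Theorem 1, says that $\BB$ is {\it bracket generating
of the type $(n,2n)$} on generic chains: its sections and their pairwise
commutators fill the tangent space.

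The proof in \cite{JT}, the only one that we know of, passes through the
polygon of centers. It takes two facts from \cite{BZ}: the computation of the
commutators of the Birkhoff distribution, and the theorem that this
distribution has the type $(n,2n-1)$. The commutators are then lifted to
${\cal C}_n$, and the one missing direction is found as a linear combination
of $2n$ vectors with trigonometric coefficients.

We give a proof that needs none of these steps. For each tangency point of
the chain, consider its velocity in the direction of the common normal. This
is a 1-form on ${\cal C}_n$, and it can be read off from {\it either} of the
two circles that touch there. So it vanishes whenever one of them is at rest.
As a result, these $n$ forms and the $n$ commutators of neighboring
generators of $\BB$ pair in a diagonal matrix. A single differentiation shows
that the diagonal entries are non-zero.

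The ingredients have a history. Up to scale, our generators of $\BB$ are
those of \cite{JT}. Testing commutators against 1-forms by Cartan's formula
is standard. The closest precedent is due to D. Genin and S. Tabachnikov
\cite[Theorem 1]{GT}, whose argument for outer billiards also ends with a
diagonal matrix; see \cite{La} and \cite{BT} for related computations for
Birkhoff and outer length billiards. The normal velocity is the classical
contact form on the space of cooriented contact elements of the plane, and
J.-P. Burelle and R. Kirk \cite{BK} studied piecewise circular curves as
Legendrian polygons. Our contribution is the observation that these contact
forms diagonalize the commutators of $\BB$.

The paper is organized as follows. Section \ref{chains} introduces the space
of chains, and Section \ref{distr} contains the definition of $\BB$ and the
proof of the theorem. These two sections use only calculus; the theorem of
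\cite{BZ} comes out as a by-product.

The other two sections are complements. Genericity is assumed in the
introduction of \cite{JT} and is used in the proof there, although it is not
repeated in the wording of the theorem. In Section \ref{nongen} we show that
it is necessary, and that higher commutators still generate the tangent space
at all non-singular chains. Section \ref{framed} restates the result for
framed polygons and gives a short proof of its counterpart for bigons,
Theorem 2 of \cite{JT}.


\section{Oriented chains of circles} \label{chains}

Let $n\ge 3$. Indices are taken mod $n$, and $a\times b$ is the determinant
of two plane vectors.

\begin{definition} \label{chain}
An oriented chain is a sequence of circles $C_1,\ldots,C_n$ with centers
$O_i\in\R^2$ and signed radii $r_i\in\R$ such that
\begin{equation} \label{touch}
|O_{i+1}-O_i|^2=(r_{i+1}-r_i)^2\neq 0,\qquad i=1,\ldots,n.
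\end{equation}
\end{definition}

Thus neighbors of opposite signs touch externally, and neighbors of the same
sign touch internally. Zero radii do no harm, and we allow them. In \cite{JT}
a chain is identified with the one having all the signs reversed. This
involution is free, it preserves the distribution defined below, and our
statements are local, so we disregard it.

Set
$$
\ell_i=r_{i+1}-r_i,\qquad u_i=\frac{O_{i+1}-O_i}{\ell_i}.
$$
The unit vector $u_i$ orients the side $O_iO_{i+1}$ toward the larger signed
radius. It is the common normal of $C_i$ and $C_{i+1}$ at their tangency
point
$$
B_i=O_i-r_iu_i=O_{i+1}-r_{i+1}u_i.
$$

\begin{definition} \label{generic}
A chain is generic if $u_{i-1}\neq u_i$ for every $i$. It is singular if
$u_1=\ldots=u_n$.
\end{definition}

Since $B_i-B_{i-1}=r_i(u_{i-1}-u_i)$, a chain with non-zero radii is generic
exactly when consecutive tangency points are distinct, which is the
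definition in \cite{JT}. In a singular chain, all the circles touch at one
point.

Differentiating (\ref{touch}) and dividing by $2\ell_i$, we obtain
\begin{equation} \label{lin}
u_i\cdot dO_i-dr_i=u_i\cdot dO_{i+1}-dr_{i+1},\qquad i=1,\ldots,n.
\end{equation}

\begin{lemma} \label{smooth}
The equations (\ref{lin}) are linearly independent if and only if the chain
is not singular.
\end{lemma}

\proof Collect the terms with $dr_i$ and with $dO_i$. A combination of the
equations with coefficients $c_i$ vanishes if and only if $c_{i-1}=c_i$ and
$c_{i-1}u_{i-1}=c_iu_i$ for all $i$. A non-zero solution exists precisely
when all $u_i$ are equal. \proofend

From now on, ${\cal C}_n$ is the set of non-singular chains. It is a real
analytic manifold of dimension $2n$, it contains all the generic chains, and
its tangent spaces are given by (\ref{lin}).


\section{The distribution on ${\cal C}_n$ and its commutators} \label{distr}

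Let $b_i$ be a unit vector bisecting the angle between $u_{i-1}$ and $u_i$:
if $u_i$ has direction $\varphi_i$, then $b_i$ has direction
$(\varphi_{i-1}+\varphi_i)/2$. It is defined up to sign, and locally we
choose it to depend analytically on the chain. One has
$u_{i-1}\cdot b_i=u_i\cdot b_i$. If $u_{i-1}\neq u_i$, then $b_i$ is
parallel to neither of these two vectors.

Let $v_i$ be the vector field that changes only the circle $C_i$, according
to the rule
$$
dO_i(v_i)=b_i,\qquad dr_i(v_i)=u_{i-1}\cdot b_i=u_i\cdot b_i.
$$
Both sides of every equation (\ref{lin}) vanish on $v_i$, so $v_i$ is tangent
to ${\cal C}_n$. The fields $v_1,\ldots,v_n$ move different circles, hence
they are linearly independent. Their span is the distribution $\BB$ of
\cite{JT}: a center slides along its bisector, and the radius adjusts to
preserve the tangencies.

\begin{theorem} \label{main}
At every generic chain, the $2n$ vectors $v_i$ and $w_i=[v_i,v_{i+1}]$,
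$i=1,\ldots,n$, form a basis of the tangent space to ${\cal C}_n$. Thus $\BB$
is bracket generating of the type $(n,2n)$ on the set of generic chains.
\end{theorem}

\proof By (\ref{lin}), the following two expressions define the same 1-form
on ${\cal C}_n$:
\begin{equation} \label{form}
\omega_j=u_j\cdot dO_j-dr_j=u_j\cdot dO_{j+1}-dr_{j+1}.
\end{equation}
As we have just seen, $\omega_j(v_i)=0$ for all $i$ and $j$.

\begin{lemma} \label{diag}
At every point of ${\cal C}_n$, one has $\omega_j(w_i)=0$ for $j\neq i$, and
$$
\omega_i(w_i)=\frac{(u_i\times b_i)(u_i\times b_{i+1})}{\ell_i}.
$$
\end{lemma}

\proof The fields $v_i$ and $v_{i+1}$ fix all the circles other than $C_i$
and $C_{i+1}$, hence so does their commutator. If $j\neq i$, then $C_j$ or
$C_{j+1}$ is among the fixed circles, and the respective expression in
(\ref{form}) vanishes on $w_i$.

For $j=i$, apply Cartan's formula. We have $d\omega_i=du_i\wedge dO_i$
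(summed over the two coordinates), $dO_i(v_i)=b_i$, and $dO_i(v_{i+1})=0$.
Therefore
$$
\omega_i(w_i)=-d\omega_i(v_i,v_{i+1})=du_i(v_{i+1})\cdot b_i.
$$
Differentiating $u_i=(O_{i+1}-O_i)/\ell_i$ gives
\begin{equation} \label{turn}
du_i(v_{i+1})=\frac{b_{i+1}-(u_i\cdot b_{i+1})\,u_i}{\ell_i}.
\end{equation}
The numerator is the component of $b_{i+1}$ orthogonal to $u_i$, and its dot
product with $b_i$ equals $(u_i\times b_i)(u_i\times b_{i+1})$. \proofend

At a generic chain, neither $b_i$ nor $b_{i+1}$ is parallel to $u_i$, so
$\omega_i(w_i)\neq 0$ for all $i$. Suppose that
$\sum a_iv_i+\sum c_iw_i=0$. Applying $\omega_j$ gives $c_j=0$ for every $j$,
and then all $a_i$ vanish as well. Since $\dim{\cal C}_n=2n$, the theorem
follows. \proofend

\begin{remark} \label{birk}
{\rm The same proof gives the theorem of Baryshnikov and Zharnitsky. Fix
$L\in\R$, and replace the convention $r_{n+1}=r_1$ by $r_{n+1}=r_1+L$. The
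radii enter the argument only through $\ell_i$ and $dr_i$, so it is
unchanged. Forgetting the radii is a submersion onto the $(2n-1)$-dimensional
space of polygons with oriented sides and signed perimeter $\sum\ell_i=L$. It
takes the fields $v_i$ to generators of the Birkhoff distribution, and
commutators to commutators. Hence that distribution has the type $(n,2n-1)$
wherever $u_{i-1}\neq u_i$ for all $i$. Ordinary billiards correspond to the
case when all $\ell_i$ are positive.}
\end{remark}


\section{What happens at non-generic chains?} \label{nongen}

The manifold ${\cal C}_n$ may contain non-generic chains.

\begin{example}
{\rm The unit circles centered at the four points $(\pm1,\pm1)$, with
alternating signs, form a generic chain. Between two neighbors, insert a
fifth circle that touches both at their common point. The new chain is
neither generic nor singular.}
\end{example}

Lemma \ref{diag} shows that Theorem \ref{main} is sharp.

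\begin{proposition} \label{sharp}
At a non-generic point of ${\cal C}_n$, the sections of $\BB$ and their
pairwise commutators do not span the tangent space.
\end{proposition}

\proof The span in question is that of the vectors $v_k$ and $[v_k,v_l]$. Let
$u_{j-1}=u_j$, so that $u_j\times b_j=0$. If $\{k,l\}\neq\{j,j+1\}$, then
$[v_k,v_l]$ fixes $C_j$ or $C_{j+1}$, and so it lies in the kernel of
$\omega_j$. By Lemma \ref{diag}, so does $[v_j,v_{j+1}]$. Hence $\omega_j$
vanishes on the whole span. On the other hand, the vector
$\sum\partial/\partial r_i$ satisfies (\ref{lin}), and the value of
$\omega_j$ on it is $-1$. \proofend

Longer commutators make up for the loss. To show this, we use a theorem of
T. Nagano \cite{Na}: if ${\cal L}$ is a Lie algebra of analytic vector fields
on a real analytic manifold, then the manifold is partitioned into maximal
connected immersed submanifolds whose tangent space at each point $x$ is
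${\cal L}(x)=\{X(x):X\in{\cal L}\}$. In particular, $\dim{\cal L}(x)$ is
constant along the trajectories of the fields from ${\cal L}$.

\begin{proposition} \label{all}
The iterated commutators of sections of $\BB$, together with $\BB$, span the
tangent space at every point of ${\cal C}_n$.
\end{proposition}

\proof Work in a neighborhood of the given chain, and let ${\cal L}$ be the
Lie algebra generated by $v_1,\ldots,v_n$. By Theorem \ref{main} and Nagano's
theorem, it suffices to reach a generic chain by flowing along these fields
for short times.

If a chain is neither generic nor singular, then $u_{i-1}=u_i\neq u_{i+1}$
for some $i$. The flow of $v_{i+1}$ preserves $u_{i-1}$ and, by (\ref{turn}),
turns $u_i$ at a non-zero rate. After a short time $u_{i-1}\neq u_i$, while
the inequalities $u_{k-1}\neq u_k$ that held before persist. Fewer than $n$
such steps lead to a generic chain. \proofend


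\section{Framed polygons and bigons} \label{framed}

A {\it framed polygon} \cite{JT} consists of points $B_i$, with
$B_i\neq B_{i+1}$, and unit vectors $t_i$ such that the reflection in the
direction of the side $B_iB_{i+1}$ takes $t_i$ to $t_{i+1}$. Equivalently,
$t_i$ and $t_{i+1}$ are the positive tangent vectors, at $B_i$ and $B_{i+1}$,
of one oriented circle or line. The polygon is {\it generic} if no two
consecutive ones among these circles or lines coincide. The distribution
${\cal D}$ consists of the infinitesimal motions of framed polygons in which
the velocity of each $B_i$ is proportional to $t_i$.

\begin{corollary} \label{corF}
On generic framed $n$-gons, ${\cal D}$ is bracket generating of the type
$(n,2n)$.
\end{corollary}

\proof An inversion centered away from all the circles and lines preserves
framings, genericity, and ${\cal D}$. So we may assume that there are no
lines. Then the circles form a generic chain with non-zero radii, depending
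smoothly on the polygon. The inverse correspondence is $B_i=O_i-r_iu_i$,
$t_i=Ju_i$, where $J$ is the rotation through $\pi/2$. Since
$u_i\cdot du_i=0$, one has
$$
\omega_i=u_i\cdot dB_i,
$$
the normal velocity mentioned in Section \ref{intro}. Thus ${\cal D}$ is the
common kernel of the forms $\omega_i$. These forms are independent by Lemma
\ref{diag}, and they vanish on $\BB$. Hence ${\cal D}=\BB$, and Theorem
\ref{main} applies. \proofend

Finally, let $n=2$. A framed bigon is determined by two distinct points
$B_1,B_2$ and an angle $\alpha$: the vectors $t_1$ and $t_2$ are obtained by
turning the unit vector along $B_1B_2$ through $-\alpha$ and $\alpha$. The
space of framed bigons is 5-dimensional.

\begin{theorem} \label{bigon}
On framed bigons, ${\cal D}$ is bracket generating of the type $(3,5)$.
\end{theorem}

\proof In the coordinates $(B_1,B_2,\alpha)$, the distribution is spanned by
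$\partial_\alpha$, $X_1=t_1\cdot\partial_{B_1}$, and
$X_2=t_2\cdot\partial_{B_2}$. Differentiating the coefficients in $\alpha$
gives
$$
[\partial_\alpha,X_1]=-Jt_1\cdot\partial_{B_1},\qquad
[\partial_\alpha,X_2]=Jt_2\cdot\partial_{B_2}.
$$
Each pair $t_k,Jt_k$ is a basis of the plane, so these five fields are
linearly independent everywhere. \proofend


\begin{thebibliography}{99}

\bibitem{BZ} Yu. Baryshnikov, V. Zharnitsky. {\it Sub-Riemannian geometry and
periodic orbits in classical billiards.} Math. Res. Lett. 13 (2006),
587--598.

\bibitem{BT} M. Bialy, S. Tabachnikov. {\it Remarks on the outer length
billiards.} arXiv:2603.05998.

\bibitem{BK} J.-P. Burelle, R. Kirk. {\it Piecewise circular curves and
positivity.} arXiv:2108.08680.

\bibitem{GT} D. Genin, S. Tabachnikov. {\it On configuration spaces of plane
polygons, sub-Riemannian geometry and periodic orbits of outer billiards.}
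J. Mod. Dyn. 1 (2007), 155--173.

\bibitem{JT} J. Jer\'onimo-Castro, S. Tabachnikov. {\it Configuration spaces
of plane polygons and a sub-Riemannian approach to the equitangent problem.}
arXiv:1408.3747.

\bibitem{La} J. Landsberg. {\it Exterior differential systems and billiards.}
Geometry, integrability and quantization, 35--54, Softex, Sofia, 2006.

\bibitem{Na} T. Nagano. {\it Linear differential systems with singularities
and an application to transitive Lie algebras.} J. Math. Soc. Japan 18
(1966), 398--404.

\end{thebibliography}
\end{document}
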